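\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global Weak Solutions and Optimal Entropy Decay for
Poisson--Nernst--Planck Systems with Drag and an Arbitrary Semidefinite Steric Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Nernst--Planck system with interspecies drag for any number of species, in any dimension, and for every positive semidefinite steric matrix, including zero. This is the whole range in which the system is parabolic. We construct global weak solutions for all finite-energy data and prove an entropy-entropy production inequality whose constant does not depend on the energy. In dimensions $d\le3$, every weak solution relaxes at the linearized rate or faster, and this rate is attained. For $t\ge1$ the prefactor depends on the initial data only through the masses. We also prove weak--strong uniqueness and, for positive definite steric matrices, the energy identity. The main tool is a higher-integrability estimate for the pressure and the electric field. It combines a Modica-type inequality with compensated integrability for the Maxwell stress.
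\end{abstract}

\section{Introduction}

Ions in a crowded electrolyte repel each other at short range, and different species exert friction on each other when their velocities differ. The first effect adds a steric term to the free energy of the Poisson--Nernst--Planck (PNP) system. The second makes its mobility non-diagonal. The known global theories with drag need the steric term, because it bounds the concentrations in $L^2$. We show that it can be dispensed with.

\medskip\noindent\textbf{The model. }
Let $c=(c_1,\dots,c_N)$ be the concentrations and $z\in\R^N$ the valences. Put $u=\sum_ic_i$ and $\rho=z\cdot c$. The free energy is
\[
E(c)=\int_\Omega\Big(h(c)+\frac12|\nabla\phi|^2\Big)dx,\qquad
h(c)=\sum_ic_i(\ln c_i-1)+\frac12c^\top Fc,
\]
where $F$ is the steric matrix. We consider
\begin{equation}\label{system}
\partial_tc=\nabla\cdot\big(M(c)\nabla\mu\big),\qquad
\mu=h'(c)+z\phi,\qquad-\Delta\phi=\rho .
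\end{equation}
The mobility $M(c)$, computed in Section~\ref{sec:model}, is determined by the friction that velocities $v_1,\dots,v_N$ produce:
\begin{equation}\label{friction}
\sum_i\frac1{a_i}c_i|v_i|^2+\sum_{i<j}k_{ij}c_ic_j|v_i-v_j|^2 .
\end{equation}
Formally, $\frac d{dt}E=-\cD$ with $\cD(c)=\int_\Omega\nabla\mu^\top M(c)\nabla\mu\,dx$.

Without drag and for positive definite $F$, global weak solutions were found by Hsieh \cite{Hsieh} and by Hirvonen--J\"ungel \cite{HJ}. The latter work also proves weak--strong uniqueness, and exponential decay under Neumann conditions. The drag term goes back to Hsieh--Hyon--Lee--Lin--Liu \cite{HHLLL}, who treated two species with $F=0$ and obtained local classical solutions.

Our starting point is the paper of Hao--Kong--Lam--Liu \cite{HKLL}. For two species, $d\le3$ and positive definite $F$, it constructs global weak solutions. In the Neumann case it proves an entropy-entropy production inequality on each energy sublevel and identifies the limit $\lambda_{\rm lin}$ of the best constant at small energy. It deduces exponential decay, at an energy-dependent rate, for the solutions produced by its scheme. Decay of arbitrary weak solutions is left open there \cite[Remark~4.1]{HKLL}, as is the rank-one case. More recently, Hao--Kong--Liu \cite{HKL} coupled the two-species system to a Navier--Stokes solvent. They allow semidefinite $F$ provided that $c^\top Fc\ge\alpha_F|c|^2$ for $c\ge0$, with $\alpha_F>0$, which covers the rank-one matrix of \cite{HKLL}. Their decay theorem also concerns constructed solutions and has energy-dependent constants. Both papers exclude $F=0$, $F=\operatorname{diag}(1,0)$, and every other $F$ with a nonzero nonnegative null vector. We do not consider the fluid coupling here.

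When the $L^2$ bound is missing, the difficulty is that pressure and electric field might concentrate in thin double layers where their forces cancel. The dissipation controls only the total force $\nabla\Pi+\rho\nabla\phi$, where
\[
\Pi=u+\tfrac12c^\top Fc
\]
is the pressure. This force is the divergence of the stress tensor
$(\Pi+\frac12|\nabla\phi|^2)I-\nabla\phi\otimes\nabla\phi$, whose lowest eigenvalue is $\Pi-\frac12|\nabla\phi|^2$. We bound the negative part of this eigenvalue in $W^{1,1}$. The argument is an integral form of Modica's inequality \cite{Modica}, and is suggested by the discrepancy estimates for the Allen--Cahn equation \cite{HT,RS}. After this correction the tensor is positive semidefinite, and Serre's compensated integrability \cite{Serre1,Serre2} rules out concentration.

\medskip\noindent\textbf{Main results. }
Our hypotheses are the following.
\begin{itemize}
\item[(A1)] \textbf{Domain.} $\Omega\subset\R^d$, $d\ge1$, is bounded, connected and of class $C^2$. We write $\Omega_T=\Omega\times(0,T)$.
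\item[(A2)] \textbf{Parameters.} $N\ge1$, $z\in\R^N$, $a_i>0$, $k_{ij}=k_{ji}\ge0$, and $F$ is symmetric positive semidefinite.
\item[(A3)] \textbf{Boundary conditions.} The ionic fluxes have zero normal component. The potential $\phi=\cP\rho$ satisfies either $\phi=0$ or $\partial_\nu\phi=0$ on $\partial\Omega$. In the second case we subtract the mean of $\rho$ in the Poisson equation and require $\int_\Omega\phi=0$. For neutral data the subtraction has no effect.
\item[(A4)] \textbf{States.} Numbers $m_i>0$ are fixed. A \emph{state} is a nonnegative $c\in L^1(\Omega)^N$ with $\int_\Omega c_i=m_i|\Omega|$ and $E(c)<\infty$. The initial datum $c_0$ is a state. (A species of zero mass can be deleted.)
\end{itemize}
Unless stated otherwise, constants depend only on $\Omega$, the parameters, the boundary condition and the $m_i$. They do not depend on $E(c_0)$.

The condition on $F$ cannot be relaxed. If $F$ has a negative eigenvalue, then so does $h''(c)=\operatorname{diag}(1/c_i)+F$ when all $c_i$ are large. The same then holds for $M(c)h''(c)$, and \eqref{system} is not parabolic.

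\begin{thm}[Global weak solutions]\label{thm:ex}
Assume \textup{(A1)--(A4)} and set $p=1+\frac1{2d}$. There is a weak solution on $[0,\infty)$ in the sense of Definition~\ref{def:weak} such that, for every $T<\infty$,
\[
\sqrt{c_i}\in L^2(0,T;W^{1,1}(\Omega)),\qquad
\Pi+|\nabla\phi|^2\in L^1(0,T;L^p(\Omega)).
\]
If $d=3$, then also $\Pi+|\nabla\phi|^2\in L^{3/2}(\Omega_T)$.
\end{thm}

The energy has a unique minimizer $c^\infty$ among states, and it is positive and Lipschitz (Section~\ref{sec:prelim}). Put $\cH(c)=E(c)-E(c^\infty)$, $M_\infty=M(c^\infty)$ and
\[
\cA q=h''(c^\infty)q+z\,\cP(z\cdot q).
\]
Let $\lambda_*/2>0$ be the smallest eigenvalue of the linearized operator $q\mapsto-\nabla\cdot(M_\infty\nabla\cA q)$ on fields of zero mean, with no-flux conditions. In the Neumann case $c^\infty=m=(m_1,\dots,m_N)$. Expanding in Neumann eigenfunctions then gives
\[
\lambda_*=2\lambda_{\min}\big(M(m)(\nu_1h''(m)+z\otimes z)\big),
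\]
where $\nu_1$ is the first positive Neumann eigenvalue of $-\Delta$. In the setting of \cite{HKLL} this is $\lambda_{\rm lin}$.

Every state is called \emph{admissible} if $d\le2$. If $d=3$ we require $\nabla\phi\in L^3(\Omega)$, and if $d\ge4$ we require $c\in L^\infty(\Omega)^N$. Bounded states are always admissible. For $d\le3$ and positive definite $F$, all states are admissible.

\begin{thm}[Uniform entropy-entropy production]\label{thm:eep}
Assume \textup{(A1)--(A4)}. There are $\lambda,\alpha,\beta,C>0$ such that every admissible state satisfies
\begin{equation}\label{eep}
\cD\ge\lambda\big(\cH+\cH^{1+\beta}\big)
\qquad\text{and}\qquad
\cD\ge\lambda_*\cH-C\cH^{1+\alpha}.
\end{equation}
\end{thm}

\begin{thm}[Optimal decay]\label{thm:decay}
Assume \textup{(A1)--(A4)}. Let $c$ be any weak solution on $[0,T)$ if $d\le3$, and the solution constructed for Theorem~\ref{thm:ex} if $d\ge4$. Then
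\begin{equation}\label{decay}
\cH(c(t))\le C\min\big\{\cH(c_0),\,1+t^{-1/\beta}\big\}\,e^{-\lambda_*t},\qquad0<t<T.
\end{equation}
The rate is attained. If $q_*$ is a normalized eigenfunction for $\lambda_*/2$ and $c_0=c^\infty+\eps q_*$ with $\eps>0$ small, then every such solution satisfies $\cH(c(t))\ge C^{-1}\cH(c_0)e^{-\lambda_*t}$.
\end{thm}

Our weak solutions satisfy the energy inequality from almost every starting time, whereas \cite{HKLL} requires it only from time zero. The next result shows that in the setting of \cite{HKLL} this makes no difference.

\begin{thm}[Energy identity]\label{thm:id}
Assume \textup{(A1)--(A4)}, $d\le3$, $F$ positive definite, and $k_{ij}>0$ for $i\ne j$. Let $c$ satisfy Definition~\ref{def:weak}, with the energy inequality required only for $s=0$. Then
\[
E(c(t))+\int_0^t\cD(c)\,d\tau=E(c_0)\qquad\text{for a.e. }t,
\]
and $c$ is a weak solution. In particular, \eqref{decay} holds for every solution in the sense of \cite[Definition~3.1]{HKLL}.
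\end{thm}

\begin{thm}[Weak--strong uniqueness]\label{thm:wsu}
Assume \textup{(A1)--(A4)} and $T<\infty$. Let $\bar c\in W^{1,\infty}(\Omega_T)^N$ be a weak solution whose components are bounded away from zero. Then every weak solution with initial datum $\bar c(0)$ equals $\bar c$.
\end{thm}

Section~\ref{sec:model} records the algebraic structure of the model. Section~\ref{sec:weak} contains the stress estimate and proves Theorems~\ref{thm:ex} and~\ref{thm:id}. Section~\ref{sec:long} proves the other three theorems.

\section{Model structure}\label{sec:model}

Gradients of $\R^N$-valued fields are $N\times d$ matrices. Matrices of size $N\times N$ act on the species index, and products are summed over the spatial index. Let $\sqrt c=(\sqrt{c_i})_i$ and $S=\operatorname{diag}(\sqrt{c_i})$. In the variables $U_i=\sqrt{c_i}\,v_i$, the friction \eqref{friction} is the quadratic form
\[
U^\top K(c)U=\sum_i\frac{|U_i|^2}{a_i}+\sum_{i<j}k_{ij}\big|\sqrt{c_j}\,U_i-\sqrt{c_i}\,U_j\big|^2 .
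\]
The symmetric matrix $K$ is continuous on $[0,\infty)^N$ and satisfies
\begin{equation}\label{Kbounds}
C^{-1}I\le K\le C(1+u)I,\qquad\sqrt c^{\,\top}K\sqrt c\le Cu .
\end{equation}
The balance of forces reads $KU=-S\nabla\mu$, and the flux is $J=SU$. Hence $M=SK^{-1}S$.

As in \cite{HKLL}, we use square roots to give a meaning to $S\nabla\mu$ at vacuum. If $\sqrt c\in W^{1,1}(\Omega)^N$, define pointwise $\nabla c=2S\nabla\sqrt c$ and
\begin{equation}\label{G}
G=2(I+SFS)\nabla\sqrt c+Sz\otimes\nabla\phi,\qquad
J=-SK^{-1}G,\qquad
\mathfrak d=G^\top K^{-1}G .
\end{equation}
Set $\cD(c)=\int_\Omega\mathfrak d\,dx$, and $\cD(c)=\infty$ if $\sqrt c\notin W^{1,1}$. The function $\sqrt c$ is absolutely continuous on almost every line. So a locally Lipschitz function of $\sqrt c$ belongs to $W^{1,r}$ whenever it and its pointwise gradient belong to $L^r$. We use this without further comment.

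\begin{lem}[Pointwise estimates]\label{lem:point}
If $\sqrt c\in W^{1,1}$, then almost everywhere
\begin{gather}
|J|^2\le Cu\,\mathfrak d,\qquad|\nabla\Pi+\rho\nabla\phi|^2\le Cu\,\mathfrak d,\label{force}\\
\frac{|\nabla\sqrt c|^2+|F^{1/2}\nabla c|^2+|SF\nabla c|^2}{1+u}\le C\big(\mathfrak d+|\nabla\phi|^2\big).\label{grad}
\end{gather}
\end{lem}

\begin{proof}
We have $\sum_i\sqrt{c_i}\,G_i=\nabla\Pi+\rho\nabla\phi$. So \eqref{force} follows from \eqref{Kbounds} and the Cauchy--Schwarz inequality. Next, $|G|^2\le C(1+u)\mathfrak d$, and
\[
|2(I+SFS)\nabla\sqrt c|^2=4|\nabla\sqrt c|^2+2|F^{1/2}\nabla c|^2+|SF\nabla c|^2 .
\]
This gives \eqref{grad}.
\end{proof}

A weighted gradient bound of this type for semidefinite $F$, and the use of the pressure, also appear in \cite{HKL}.

\section{Global finite-energy weak solutions}\label{sec:weak}

\subsection{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\langle f,g\rangle=\int_\Omega f\cdot g\,dx$. The operator $\cP$ is symmetric and nonnegative. It extends to $L^1$ by duality, and
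\begin{equation}\label{poisson}
\|\cP\rho\|_{W^{2,r}}\le C_r\|\rho\|_r\quad(1<r<\infty),\qquad
\|\cP\rho\|_{W^{1,1}}\le C\|\rho\|_1 .
\end{equation}
If $\cP\rho\in H^1$, the Poisson equation may be tested with bounded functions in $H^1_0$ (Dirichlet case) or $H^1$ (Neumann case). The energy is convex and lower semicontinuous on nonnegative fields in $L^1$, hence weakly lower semicontinuous. Its sublevels are uniformly integrable.

Let $\bar c$ be continuous and positive on $\overline\Omega$, with potentials $\bar\phi$ and $\bar\mu$. Put $h(c|\bar c)=h(c)-h(\bar c)-h'(\bar c)\cdot(c-\bar c)$. Then
\begin{equation}\label{rel}
\cH(c|\bar c):=E(c)-E(\bar c)-\langle\bar\mu,c-\bar c\rangle
=\int_\Omega\Big(h(c|\bar c)+\frac12|\nabla(\phi-\bar\phi)|^2\Big)dx\ge0 .
\end{equation}
Suppose that $\kappa\le\bar c_i\le\kappa^{-1}$. With constants depending on $\kappa$, we have $h(c|\bar c)\ge C^{-1}|c-\bar c|^2$ for $c$ in a fixed bounded set, and
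\begin{equation}\label{far}
C^{-1}(1+\Pi)\le h(c|\bar c)\le C(1+\Pi)\ln(2+\Pi)\qquad\text{if }|c-\bar c|>\kappa/2 .
\end{equation}

The next lemma is a variant of the usual inversion of entropy variables \cite{Jungel,HJ,HKLL}.

\begin{lem}[Entropy variables]\label{lem:inv}
For each $\mu\in C(\overline\Omega)^N$ there is a unique positive $c[\mu]\in C(\overline\Omega)^N$ with $h'(c)+z\cP(z\cdot c)=\mu$. It is Lipschitz if $\mu$ is. The map $\mu\mapsto c[\mu]$ is $C^1$, and $\langle\psi,c'[\mu]\psi\rangle>0$ for $\psi\ne0$.
\end{lem}

\begin{proof}
The function $h$ is superlinear, has positive definite Hessian, and has infinite slope at the boundary of the cone. So $h':(0,\infty)^N\to\R^N$ is a diffeomorphism. The function $r(x,y)=z\cdot(h')^{-1}(\mu(x)-zy)$ is nonincreasing in $y\in\R$. We solve $\phi=\cP r(\cdot,\phi)$ by Schaefer's theorem in $C(\overline\Omega)$.

Let $\phi=\theta\cP r(\cdot,\phi)$ with $\theta\in[0,1]$, and put $b=r(\cdot,0)-r(\cdot,\phi)$, so that $b\phi\ge0$. Testing with $\phi$ bounds $\|\phi\|_{H^1}$ and $\theta\int b\phi$. Since $b$ is bounded on $\{|\phi|\le1\}$, it also bounds $\theta\|b\|_1$. Thus $-\Delta\phi+\theta b$ is bounded in $L^\infty$, including the mean subtracted in the Neumann case. Stampacchia's truncation argument now bounds $\|\phi\|_\infty$. This proves existence, and \eqref{poisson} gives the Lipschitz property.

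Uniqueness follows from strict monotonicity. The derivative $q\mapsto h''(c)q+z\cP(z\cdot q)$ is positive definite, and is a compact perturbation of an isomorphism of $C(\overline\Omega)^N$. The inverse function theorem gives the remaining assertions.
\end{proof}

Let $V_n$ be the space of $\R^N$-valued polynomials of degree at most $n$. The following moment matching is borrowed from maximum-entropy closures \cite{BL,Lev}.

\begin{lem}[Moment matching]\label{lem:mom}
\textup{(a)} For fixed $n$ and $E_0$, the set of $\mu\in V_n$ such that $c[\mu]$ is a state with energy at most $E_0$ is bounded.

\textup{(b)} For every state $c_0$ there is $\mu\in V_n$ such that $\langle c[\mu]-c_0,\psi\rangle=0$ for all $\psi\in V_n$, and $E(c[\mu])\le E(c_0)$.
\end{lem}

\begin{proof}
Let $c^j$ be states of bounded energy, and let $\mu^j\in V_n$ satisfy
\begin{equation}\label{coer}
\langle\mu^j,\tilde c-c^j\rangle\le E(\tilde c)+C_0\qquad\text{for all bounded }\tilde c\ge0 .
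\end{equation}
We claim that $\mu^j$ is bounded. Otherwise, along a subsequence, $\|\mu^j\|\to\infty$, $\mu^j/\|\mu^j\|\to\hat\mu\ne0$, and $c^j\rightharpoonup c$ in $L^1$. Then $\langle\hat\mu,\tilde c-c\rangle\le0$ for all $\tilde c$. This forces $\hat\mu_i\le0$ and $\hat\mu_ic_i=0$ almost everywhere. As $c_i$ has positive mass, the polynomial $\hat\mu_i$ vanishes on a set of positive measure. Hence $\hat\mu=0$, a contradiction.

By \eqref{rel}, the claim applies with $c^j=c[\mu^j]$, which proves (a). For (b), let $\Psi(\mu)=\langle\mu,c[\mu]-c_0\rangle-E(c[\mu])$. By \eqref{rel}, $\Psi(\mu)\ge\langle\mu,\tilde c-c_0\rangle-E(\tilde c)$. So the claim shows that $\Psi$ has bounded sublevels in $V_n$. At a minimizer, $0=\Psi'(\mu)\psi=\langle c[\mu]-c_0,\psi\rangle$. Then $E(c_0)-E(c[\mu])=\cH(c_0|c[\mu])\ge0$.
\end{proof}

Taking $n=0$ produces a positive Lipschitz state $c^\infty$ with constant $\mu^\infty$. By \eqref{rel}, $\cH(c)=\cH(c|c^\infty)$ for every state. So $c^\infty$ is the unique minimizer.

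\begin{defn}[Weak solution]\label{def:weak}
Let $T\le\infty$. A \emph{weak solution} on $[0,T)$ is a family of states $c(t)$ with the following properties.
\begin{itemize}
\item[(i)] $t\mapsto c(t)$ is weakly continuous in $L^1$, and $c(0)=c_0$.
\item[(ii)] $\int_0^T\cD(c)\,dt<\infty$. If $d=3$, then also $\nabla\phi\in L^3(\Omega_t)$ for $t<T$.
\item[(iii)] For all $t<T$ and all Lipschitz $\psi:\Omega\to\R^N$,
\[
\langle c(t)-c_0,\psi\rangle=\int_0^t\langle J,\nabla\psi\rangle\,d\tau .
\]
\item[(iv)] For $s=0$ and a.e. $s>0$, and for all $t\in(s,T)$,
\[
E(c(t))+\int_s^t\cD(c)\,d\tau\le E(c(s)).
\]
\end{itemize}
\end{defn}

By \eqref{force}, $J\in L^2(0,T;L^1)$, so (iii) makes sense.

\begin{remark}[Comparison with \cite{HKLL}]\label{rem:compare}
Take $N=2$, $z=(-1,1)$, $(a_1,a_2)=(a,b)$ and $k_{12}=1/\delta$. With $\omega=\delta+ac_2+bc_1$,
\[
K^{-1}=\omega^{-1}\big(\delta\operatorname{diag}(a,b)+ab\,\sqrt c\otimes\sqrt c\big),
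\]
which gives the mobility of \cite{HKLL}. Their definition uses $\chi_i=(\delta a_ic_i/\omega)^{1/2}$ and requires $c_i,\chi_i\in W^{1,4/3}$ for a.e. $t$. The product rule then gives $\sqrt{c_i}\in W^{1,1}$, and their dissipation fields are
\[
A_i=(\delta a_i/\omega)^{1/2}G_i,\qquad B=(ab/\omega)^{1/2}\textstyle\sum_i\sqrt{c_i}\,G_i .
\]
So their flux and dissipation coincide with ours. Since their solutions lie in $L^\infty(0,T;L^2)$, they satisfy (i)--(iii), and (iv) for $s=0$.

Conversely, let $F$ be positive definite and $d\le3$. Then our solutions lie in $L^\infty(0,T;L^2)$, and Lemma~\ref{lem:point} gives $\nabla c,J\in L^{4/3}(\Omega_T)$ and $\nabla\chi_i\in L^2(\Omega_T)$. So they are solutions in the sense of \cite{HKLL}.
\end{remark}

\subsection{A priori estimates}

We use the following theorem of Serre \cite{Serre1,Serre2}; see also \cite[(CI)]{Serre3}. Let $d\ge2$, and let $A\in L^1(\R^d)$ be a compactly supported field of symmetric positive semidefinite matrices whose row-wise divergence is a finite measure. Then
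\begin{equation}\label{CI}
\int_{\R^d}(\det A)^{\frac1{d-1}}dx\le C_d\,\|\Div A\|_{\mathcal M}^{\frac d{d-1}} .
\end{equation}

\begin{lem}[Stress estimate]\label{lem:stress}
Let $\varphi\in W^{2,3}(\Omega)\cap W^{1,6}(\Omega)$ satisfy a homogeneous Dirichlet or Neumann condition. Let $0\le s\in H^1(\Omega)$, and suppose that
\[
f:=\nabla s^2-\Delta\varphi\,\nabla\varphi=sg+\eta\nabla\varphi,\qquad g\in L^2(\Omega)^d,\quad\eta\in L^2(\Omega).
\]
Set
\[
e=\tfrac12|\nabla\varphi|^2+s^2,\qquad\xi=\tfrac12|\nabla\varphi|^2-s^2,\qquad
B^2=\|e\|_1\big(\|g\|_2^2+\|\eta\|_2^2+\|e\|_1\big).
\]
Then, with $C$ depending only on $\Omega$,
\begin{equation}\label{modica}
\|\xi_+\|_{W^{1,1}}\le CB .
\end{equation}
If $d\ge2$, then for every nonnegative $\omega\in W^{1,1}(\Omega)$,
\begin{equation}\label{trace}
\int_\Omega s^2\omega^{\frac1{d-1}}dx\le CB\,\|\omega\|_{W^{1,1}}^{\frac1{d-1}} .
\end{equation}
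\end{lem}

\begin{proof}
\emph{Step 1: an integration by parts.}
For a vector field $v$ let $Y=(v\cdot\nabla)v-v\Div v$. If $v$ is smooth, then $\Div Y=\tr((Dv)^2)-(\Div v)^2$. On the boundary, in terms of normal and tangential parts,
\[
Y\cdot\nu=\nu\cdot(v_{\rm tan}\cdot\nabla)v-(v\cdot\nu)\Div_{\rm tan}v .
\]
This equals $-v\cdot(v\cdot\nabla)\nu$ if $v$ is tangent to $\partial\Omega$, and $-|v|^2\Div_{\rm tan}\nu$ if $v$ is normal to it. In either case, for $v\in C^1(\overline\Omega)^d$ and Lipschitz $\psi\ge0$,
\begin{equation}\label{reilly}
\int_\Omega\Big(\psi\big(\tr((Dv)^2)-(\Div v)^2\big)+Y\cdot\nabla\psi\Big)dx\le C\int_{\partial\Omega}\psi|v|^2 .
\end{equation}
This is a localized form of \cite[Theorem~3.1.1.1]{Grisvard}.

Let $\tilde\nu\in C^1(\overline\Omega)^d$ extend $\nu$. If $v\in H^1$ is tangent, then $v\cdot\tilde\nu\in H^1_0$. If it is normal, then $v-(v\cdot\tilde\nu)\tilde\nu\in H^1_0$. So $v$ is an $H^1$ limit of $C^1$ fields of the same type, and \eqref{reilly} holds for $v=\nabla\varphi$. For this field $Y\in L^2$. Therefore \eqref{reilly} extends to all nonnegative $\psi\in H^1\cap L^\infty$.

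\emph{Step 2: proof of \eqref{modica}.}
Let $v=\nabla\varphi$ and $A=D^2\varphi$. Note that $Y=Av-(\tr A)v=\nabla\xi+f$. For $\eps>0$ take
\[
\psi=\frac{(\xi-\eps)_+}{|v|^2}\in[0,\tfrac12].
\]
This is a Lipschitz function of $(s,v)$, so $\psi\in H^1$. At a point where $\xi>\eps$, let $A'$ be the block of $A$ on $v^\perp$. Writing $A$ in an orthonormal basis that contains $v/|v|$ gives
\[
|A|^2-(\tr A)^2-\frac{2\,Y\cdot Av}{|v|^2}=|A'|^2-(\tr A')^2,\qquad
\tr A'=-\frac{Y\cdot v}{|v|^2}.
\]
Also $\nabla\psi=(\nabla\xi-2\psi Av)/|v|^2$. So the integrand in \eqref{reilly} equals
\[
\frac{Y\cdot\nabla\xi}{|v|^2}+\psi\big(|A'|^2-(\tr A')^2\big)
\ge\frac{2Y\cdot\nabla\xi-|Y|^2}{2|v|^2}
=\frac{|\nabla\xi|^2-|f|^2}{2|v|^2}.
\]
It vanishes almost everywhere on $\{\xi\le\eps\}$. On $\{\xi>\eps\}$ we have $2s^2\le|v|^2$, so $|f|^2/|v|^2\le|g|^2+2\eta^2$. Put $X=\|\nabla(\xi-\eps)_+\|_1$. The trace inequality in $W^{1,1}$ now gives
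\[
\int_{\{\xi>\eps\}}\frac{|\nabla\xi|^2}{|v|^2}\,dx\le C\big(\|g\|_2^2+\|\eta\|_2^2+\|e\|_1+X\big).
\]
By Cauchy--Schwarz, $X^2\le CB^2+C\|e\|_1X$. Since $\|e\|_1\le B$, we get $X\le CB$. Let $\eps\to0$.

\emph{Step 3: proof of \eqref{trace}.}
The tensor $\Sigma=(e+\xi_+)I-v\otimes v$ belongs to $W^{1,1}$. It has the eigenvalue $e+\xi_+\ge s^2$ on $v^\perp$ and the eigenvalue $\xi_+-\xi\ge0$ along $v$. Its divergence is $f+\nabla\xi_+$. Hence $\|\Sigma\|_1+\|\Div\Sigma\|_1\le CB$. Since $v$ is tangent or normal, $\Sigma\nu$ is a nonnegative multiple of $\nu$ on $\partial\Omega$. Thus
\[
\int_{\partial\Omega}|\Sigma\nu|=\int_\Omega\big(\Sigma:D\tilde\nu+\tilde\nu\cdot\Div\Sigma\big)dx\le CB .
\]
For $\theta>0$, apply \eqref{CI} to $\Sigma+\theta\omega I$ extended by zero. Its determinant is at least $s^{2(d-1)}\theta\omega$ in $\Omega$, so
\[
\theta^{\frac1{d-1}}\int_\Omega s^2\omega^{\frac1{d-1}}dx\le C\big(B+\theta\|\omega\|_{W^{1,1}}\big)^{\frac d{d-1}} .
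\]
We may assume that $B$ and $\omega$ are nonzero. Choose $\theta=B/\|\omega\|_{W^{1,1}}$.
\end{proof}

Fix $\kappa$ with $\kappa\le c_i^\infty\le\kappa^{-1}$ and $|\nabla c^\infty|\le\kappa^{-1}$. Fix $R\ge1$ so large that $\Pi(c)>R^2$ implies $|c-c^\infty|>\kappa/2$. For a state $c$ we put
\begin{equation}\label{se}
s=(\sqrt\Pi-R)_+,\qquad\varphi=\phi-\phi^\infty,\qquad e=s^2+\tfrac12|\nabla\varphi|^2 .
\end{equation}
Then $\Pi+|\nabla\phi|^2\le C(1+e)$, and $\|e\|_1\le C\cH$ by \eqref{far}.

\begin{prop}[Higher integrability]\label{prop:high}
Let $p=1+\frac1{2d}$. Every admissible state satisfies
\begin{equation}\label{high}
\|e\|_p\le C(\cD+\cH).
\end{equation}
If $d=3$, it also satisfies $\int_\Omega e^{3/2}dx\le C\big(1+\cH(\cD+\cH)\big)$.
\end{prop}

\begin{proof}
We may assume $\cD<\infty$. Let $\sigma=\rho-\rho^\infty=-\Delta\varphi$, and define
\[
g=\mathbf 1_{\{s>0\}}\frac{\nabla\Pi+\rho\nabla\varphi}{\sqrt\Pi},\qquad
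\eta=\begin{cases}\sigma&\text{on }\{s=0\},\\ R\rho/\sqrt\Pi-\rho^\infty&\text{on }\{s>0\}.\end{cases}
\]
Then
\begin{equation}\label{ds}
2\nabla s=g-\mathbf 1_{\{s>0\}}\frac\rho{\sqrt\Pi}\nabla\varphi,\qquad
\nabla s^2+\sigma\nabla\varphi=sg+\eta\nabla\varphi .
\end{equation}
We have $\rho^2/\Pi\le Cu$ and $\nabla\phi^\infty\in L^\infty$. So \eqref{force}, \eqref{far} and the mass constraint give
\begin{equation}\label{gbounds}
\|g\|_2^2\le C(\cD+\cH),\qquad\|\eta\|_2^2\le C\cH,\qquad\|s\|_{W^{1,1}}^2\le C(\cD+\cH).
\end{equation}

Next we check the regularity required in Lemma~\ref{lem:stress}. For bounded states it follows from \eqref{grad} and \eqref{poisson}, so let $d\le3$. By \eqref{ds},
\begin{equation}\label{ds2}
|\nabla s|\le|g|+C(1+s)|\nabla\varphi| .
\end{equation}
We claim that $s\in L^6$. This is clear if $d=1$. For $d=2,3$, let $r=6d/(6+d)\le2$, so that $W^{1,r}\subset L^6$. Since $\nabla\varphi\in L^d$, we may write $|\nabla\varphi|\le b+C_\eps$ with $\|b\|_d\le\eps$. For $s_k=\min(s,k)$, inequality \eqref{ds2} gives
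\[
\|s_k\|_6\le C\|s_k\|_{W^{1,r}}\le C\eps\|s_k\|_6+C\big(\|g\|_2+\|\nabla\varphi\|_2+(1+C_\eps)\|s\|_2\big).
\]
Taking $\eps$ small and $k\to\infty$ proves the claim. Hence $\sigma\in L^3$ and $\varphi\in W^{2,3}\subset W^{1,6}$. Then $s\in H^1$ by \eqref{ds2}.

Lemma~\ref{lem:stress} therefore applies, with $B^2\le C\cH(\cD+\cH)$. Note that $e\le2s^2+\xi_+$. If $d=1$, then \eqref{high} follows from \eqref{modica}, \eqref{gbounds} and $W^{1,1}\subset L^\infty$. If $d\ge2$, then $\|\xi_+\|_{d/(d-1)}\le CB$, and \eqref{trace} with $\omega=s$ gives
\[
\int_\Omega(s^2)^{1+\frac1{2(d-1)}}dx\le C(\cD+\cH)^{1+\frac1{2(d-1)}} .
\]
This proves \eqref{high}.

Finally let $d=3$ and $X=\int_\Omega e^{3/2}dx$, which is finite. By \eqref{ds} and $|\sigma|\le C(1+s^2)$, we have $\|s^2\|_{W^{1,1}}\le C(1+B+X)$. Using \eqref{trace} with $\omega=s^2$, we find $X\le CB(1+B+X)^{1/2}+CB^{3/2}$. Hence $X\le C(1+B^2)$.
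\end{proof}

\subsection{Compactness}

\begin{lem}[Closure of the flux]\label{lem:closure}
Let $\mathcal O$ be $\Omega$ or $\Omega_T$ with $T<\infty$. Suppose that $c^n\to c$ in $L^1(\mathcal O)$, and that $\nabla\phi^n$ and $Z^n=K(c^n)^{-1/2}G^n$ are bounded in $L^2(\mathcal O)$. Then $\nabla\sqrt c\in L^1(\mathcal O)$, and
\[
Z^n\rightharpoonup K(c)^{-1/2}G\quad\text{in }L^2(\mathcal O),\qquad J^n\rightharpoonup J\quad\text{in }L^1(\mathcal O).
\]
\end{lem}

\begin{proof}
By \eqref{grad}, $X^n=(1+u^n)^{-1/2}\nabla\sqrt{c^n}$ is bounded in $L^2$. Along a subsequence, $c^n\to c$ almost everywhere, and $(X^n,Z^n,\nabla\phi^n)\rightharpoonup(X,Z,\nabla\phi)$ in $L^2$. Since $\sqrt{1+u^n}$ converges strongly in $L^2$, we get $\nabla\sqrt c=\sqrt{1+u}\,X$.

Let $\zeta$ be continuous with compact support in $[0,\infty)^N$. By \eqref{G}, $\zeta(c^n)Z^n$ is linear in $(X^n,\nabla\phi^n)$, with coefficients that are bounded continuous functions of $c^n$. Passing to the limit gives $\zeta(c)Z=\zeta(c)K(c)^{-1/2}G$, which identifies $Z$. Finally, $J^n=-S(c^n)K(c^n)^{-1/2}Z^n$, and the coefficient converges strongly in $L^2$.
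\end{proof}

\begin{lem}[Compactness in energy]\label{lem:compact}
Let $c^n$ be admissible states with $\cD(c^n)+\cH(c^n)$ bounded. Then a subsequence converges in $L^1$ to a state $c$, with $E(c^n)\to E(c)$ and $\cD(c)\le\liminf\cD(c^n)$.
\end{lem}

\begin{proof}
By \eqref{grad} and the mass constraint, $\sqrt{c^n}$ is bounded in $W^{1,1}$. So a subsequence converges almost everywhere. By \eqref{high}, $\Pi^n+|\nabla\phi^n|^2$ is bounded in $L^p$. Vitali's theorem gives $c^n\to c$ and $h(c^n)\to h(c)$ in $L^1$. By \eqref{poisson}, $\nabla\phi^n\to\nabla\phi$ in $L^1$, and hence in $L^2$. The last assertion follows from Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Entropy-variable approximation and passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We seek $\mu^n(t)\in V_n$ such that $c^n=c[\mu^n]$ satisfies
\begin{equation}\label{gal}
\frac d{dt}\langle c^n,\psi\rangle=-\langle M(c^n)\nabla\mu^n,\nabla\psi\rangle\qquad\text{for all }\psi\in V_n .
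\end{equation}
The initial value is given by Lemma~\ref{lem:mom}(b). By Lemma~\ref{lem:inv}, this is an ordinary differential equation for $\mu^n$ with a continuous, positive definite mass matrix. It therefore has a local solution. Constant test functions show that $c^n(t)$ is a state. The choice $\psi=\mu^n$ gives
\begin{equation}\label{galen}
E(c^n(t))+\int_s^t\cD(c^n)\,d\tau=E(c^n(s))\le E(c_0).
\end{equation}
By Lemma~\ref{lem:mom}(a), the solution is global. Each $c^n(t)$ is bounded, hence admissible.

The states $c^n(t)$ lie in a fixed weakly compact subset of $L^1$. By \eqref{force} and \eqref{galen}, $J^n$ is bounded in $L^2(0,\infty;L^1)$. So for each polynomial $\psi$ the functions $\langle c^n(\cdot),\psi\rangle$ are equicontinuous. Along a subsequence, $c^n(t)\rightharpoonup c(t)$ in $L^1$ for every $t$. The limit is a family of states satisfying (i).

To obtain strong convergence, let
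\[
\delta_n(t)=\min\big\{1,\ \|c^n(t)-c(t)\|_1+|E(c^n(t))-E(c(t))|\big\}.
\]
For fixed $t$ and $\Lambda$, Lemma~\ref{lem:compact} shows that $\delta_n(t)\mathbf 1_{\{\cD(c^n(t))\le\Lambda\}}\to0$. The set of times at which $\cD(c^n(t))>\Lambda$ has measure at most $\cH(c_0)/\Lambda$. Hence $\int_0^T\delta_n\,dt\to0$ for every $T<\infty$. Along a further subsequence, $c^n\to c$ in $L^1(\Omega_T)$ for all $T$, and $E(c^n(s))\to E(c(s))$ for a.e. $s$.

Lemma~\ref{lem:closure} now lets us pass to the limit in \eqref{gal}. This gives (iii) for polynomials. Since $J$ is integrable, (iii) extends to Lipschitz $\psi$ by approximation. Lemma~\ref{lem:closure} and lower semicontinuity of $E$ turn \eqref{galen} into (iv). Integrating Proposition~\ref{prop:high} in time for $c^n$ and using Fatou's lemma gives the stated integrability of $\Pi+|\nabla\phi|^2$, and so (ii). The bound on $\nabla\sqrt c$ follows from \eqref{grad}.
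\end{proof}

\subsection{The energy identity}

We use renormalization in the spirit of DiPerna--Lions \cite{DL}. The flux and the gradient have the same weight $1+u$, and this is what makes regularization possible.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
We may assume $T<\infty$. Let $w=1+u$ and $Q=\frac12c^\top Fc$. We have $c\in L^\infty(0,T;L^2)$ and $\nabla\phi\in L^\infty(0,T;L^6)$, so $\sqrt u\,\nabla\phi\in L^2(\Omega_T)$. Since $F$ is positive definite, Lemma~\ref{lem:point} gives
\begin{equation}\label{weights}
\frac{|\nabla\sqrt c|+|SF\nabla c|}{\sqrt w}\in L^2(\Omega_T),\qquad
\frac{|J|+|\nabla c|+|\nabla Q|}{\sqrt u}\in L^2(\Omega_T).
\end{equation}
Here we used $|\nabla c|\le2\sqrt u\,|\nabla\sqrt c|$ on $\{u\le1\}$, and $\nabla Q=\nabla\Pi-\nabla u$. Quotients by $u$ are taken to be zero on $\{u=0\}$.

\emph{Step 1: a chain rule.}
Let $\Phi\in C^2([0,\infty)^N)$ satisfy $|\Phi''|\le C/w$. We claim that
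\begin{equation}\label{chain}
\frac d{dt}\int_\Omega\Phi(c)\,dx=\langle J,\Phi''(c)\nabla c\rangle\qquad\text{in the sense of distributions.}
\end{equation}
Denote mollification in time by a superscript $\tau$. By Cauchy--Schwarz,
\begin{equation}\label{jensen}
\frac{|J^\tau|^2+|\nabla c^\tau|^2}{w^\tau}\le\Big(\frac{|J|^2+|\nabla c|^2}w\Big)^\tau .
\end{equation}
The right-hand side converges in $L^1$ as $\tau\to0$. So it suffices to prove \eqref{chain} for $(c^\tau,J^\tau)$.

Fix $t$ and drop the superscript. Then $\partial_tc\in L^2(\Omega)$, and $\langle\partial_tc,\psi\rangle=\langle J,\nabla\psi\rangle$ for Lipschitz $\psi$. We must justify the choice $\psi=\Phi'(c)$. Extend $c$ to a neighbourhood of $\overline\Omega$ by a bi-Lipschitz reflection, so that $\gamma=|\nabla c|^2/w$ remains integrable. A subscript $r$ denotes the average over balls of radius $r$. The function $\psi^r=\Phi'(c_r)$ is Lipschitz, and $|\nabla c_r|^2\le w_r\gamma_r$. Therefore
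\[
\int_\Omega w|\nabla\psi^r|^2dx\le C\int_\Omega\frac w{w_r}\gamma_r\,dx
=C\int\gamma(y)\int_{\Omega\cap B_r(y)}\frac{w(x)}{\int_{B_r(x)}w}\,dx\,dy\le C\int\gamma\,dy .
\]
For the last inequality, cover $\Omega\cap B_r(y)$ by a dimensional number of subsets of diameter less than $r$. Each contributes at most $1$ to the inner integral.

As $r\to0$, $\sqrt w\,\nabla\psi^r$ converges almost everywhere to $\sqrt w\,\Phi''(c)\nabla c$, and so it converges weakly in $L^2$. Also $\psi^r\to\Phi'(c)$ in $L^2$. Since $J/\sqrt w\in L^2$, the claim follows.

\emph{Step 2: approximation of $h$.}
Let $U=-K^{-1}G$, so that $J=SU$. Put $\bar v=\sum_iJ_i/u$ and $U_i'=U_i-\sqrt{c_i}\,\bar v$. Then
\[
|U|^2=u|\bar v|^2+|U'|^2,\qquad
\sum_{i<j}|\sqrt{c_j}\,U_i-\sqrt{c_i}\,U_j|^2=u|U'|^2 .
\]
As all $k_{ij}$ with $i\ne j$ are positive, $\sqrt u\,\bar v$ and $\sqrt w\,U'$ belong to $L^2(\Omega_T)$.

For $0<\eps<1$ let $b_i=c_i+\eps w$ and $\theta=(1+2\eps Q)^{-1/2}$. The function
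\[
\Phi_\eps=\sum_ib_i(\ln b_i-1)+\frac{\sqrt{1+2\eps Q}-1}\eps
\]
satisfies $|\Phi_\eps''|\le C_\eps/w$, because $Q\ge C^{-1}u^2$. The corresponding integrand in \eqref{chain} is
\[
\sum_i\big((c_i+\eps u)\bar v+\sqrt{c_i}\,U_i'\big)\cdot\frac{\nabla b_i}{b_i}
+\theta\big(\bar v\cdot\nabla Q+U'\cdot SF\nabla c\big)
-\eps\theta^3\sum_i(Fc)_i\,J_i\cdot\nabla Q .
\]
We have $|\nabla b_i|\le C|\nabla c|$, $|\nabla b_i|/\sqrt{b_i}\le C|\nabla\sqrt c|$ and $\eps\theta^2\le1/(2Q)$. So the integrand is bounded, uniformly in $\eps$, by a constant times
\[
|\bar v|\big(|\nabla c|+|\nabla Q|\big)+|U'|\big(|\nabla\sqrt c|+|SF\nabla c|\big)+\frac{|J||\nabla Q|}u .
\]
This is integrable by \eqref{weights}. Since $\nabla\sqrt{c_i}=0$ almost everywhere on $\{c_i=0\}$, the integrand converges almost everywhere to
\[
2U\cdot(I+SFS)\nabla\sqrt c=-\mathfrak d-\sum_iz_iJ_i\cdot\nabla\phi .
\]
Also $\Phi_\eps(c)\to h(c)$ in $L^1(\Omega_T)$. This identifies $\frac d{dt}\int_\Omega h(c)\,dx$.

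\emph{Step 3: conclusion.}
We have $J\in L^2(0,T;L^{4/3})$ and $\phi\in L^\infty(0,T;W^{1,4})$. Mollification in time therefore gives $\frac d{dt}\frac12\|\nabla\phi\|_2^2=\sum_iz_i\langle J_i,\nabla\phi\rangle$. Adding this to Step 2, we see that $E(c(t))+\int_0^t\cD$ is almost everywhere equal to a constant. The constant is at most $E(c_0)$ by hypothesis, and at least $E(c_0)$ by lower semicontinuity as $t\downarrow0$. Lower semicontinuity also gives (iv) for all $t$. The final assertion of the theorem follows from Remark~\ref{rem:compare} and Theorem~\ref{thm:decay}.
\end{proof}

\section{Long-time behavior and sharp entropy production}\label{sec:long}

\subsection{Linearization at finite energy}

We linearize the flux around a positive state, without assuming pointwise closeness to it. Let $\bar c$ be a state with $\kappa\le\bar c_i\le\kappa^{-1}$ and $|\nabla\bar c|\le\kappa^{-1}$. Let $c$ be a state with $\cD(c)<\infty$. Put $\varphi=\phi-\bar\phi$, $\hat\cH=\cH(c|\bar c)$, and
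\[
\hat G=G-S\nabla\bar\mu,\qquad\hat J=-SK^{-1}\hat G,\qquad
\hat{\mathfrak d}=\hat G^\top K^{-1}\hat G,\qquad\hat\cD=\int_\Omega\hat{\mathfrak d}\,dx ,
\]
where $S$ and $K$ are evaluated at $c$. For $\bar c=c^\infty$ the hats can be dropped. Let $q$ be the pointwise projection of $c-\bar c$ onto the closed ball of radius $\kappa/2$ in $\R^N$, and set
\[
\Theta=h''(\bar c)q+z\varphi,\qquad\Omega_b=\{|c-\bar c|>\kappa/2\}.
\]

\begin{lem}[Linearized flux]\label{lem:lin}
With constants that also depend on $\kappa$,
\begin{gather}
\|q\|_2^2+\|c-\bar c-q\|_1+\int_{\Omega_b}(1+u)\,dx\le C\hat\cH,\qquad
\|\nabla q\|_2^2\le C(\hat\cD+\hat\cH),\label{q}\\
\big\|\hat J+M(\bar c)\nabla\Theta\big\|_1\le C\sqrt{\hat\cH(\hat\cD+\hat\cH)} .\label{rem}
\end{gather}
\end{lem}

\begin{proof}
The first estimate follows from the lower bounds on $h(c|\bar c)$. Outside $\Omega_b$ we have $c=\bar c+q$, $\hat G=S\nabla(\mu-\bar\mu)$, and
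\begin{equation}\label{good}
\nabla(\mu-\bar\mu)=h''(c)\nabla q+\big(h''(c)-h''(\bar c)\big)\nabla\bar c+z\otimes\nabla\varphi .
\end{equation}
So $|\nabla q|^2\le C(\hat{\mathfrak d}+|q|^2+|\nabla\varphi|^2)$ there. In $\Omega_b$ we have $|c-\bar c|\ge C^{-1}(1+u)$. Using \eqref{grad} and $\mathfrak d\le2\hat{\mathfrak d}+Cu$, we find there
\[
|\nabla q|^2\le C\frac{1+|\nabla c|^2}{(1+u)^2}\le C\big(\hat{\mathfrak d}+|\nabla\varphi|^2+1+u\big).
\]
This proves \eqref{q}. It also shows that $\|\nabla\Theta\|_2^2\le C(\hat\cD+\hat\cH)$.

Outside $\Omega_b$, Taylor expansion in \eqref{good} gives $|\nabla(\mu-\bar\mu)-\nabla\Theta|\le C|q|(|\nabla q|+|q|)$. Moreover $|M(c)-M(\bar c)|\le C|q|$. So on this set
\[
|\hat J+M(\bar c)\nabla\Theta|\le C|q|\big(|\nabla q|+|q|+|\nabla\varphi|\big).
\]
In $\Omega_b$, the left-hand side is at most $C(u\,\hat{\mathfrak d})^{1/2}+C|\nabla\Theta|$. Cauchy--Schwarz and \eqref{q} give \eqref{rem}.
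\end{proof}

\subsection{Uniform entropy-entropy production}

For $q\in L^2(\Omega)^N$ of zero mean, let $\cN q$ be the zero-mean solution $\psi$ of
\[
-\nabla\cdot(M_\infty\nabla\psi)=q,\qquad\partial_\nu\psi=0 .
\]
The matrix $M_\infty$ is Lipschitz and uniformly positive definite, and it acts only on the species index. So $-\Delta\psi=M_\infty^{-1}(q+\nabla M_\infty\cdot\nabla\psi)$, and scalar elliptic regularity gives $\|\nabla\cN q\|_\infty\le C\|q\|_{d+1}$.

The linearized eigenvalue problem reads $\cA q=\ell\,\cN q+\text{const}$. On fields of zero mean, $\langle q,\cA q\rangle$ is equivalent to $\|q\|_2^2$, while $\langle q,\cN q\rangle$ is a positive compact form. Hence the eigenvalues $\ell$ are positive and discrete, and
\begin{equation}\label{gap}
\lambda_*\langle q,\cN q\rangle\le2\langle q,\cA q\rangle .
\end{equation}
By elliptic regularity, an eigenfunction $q_*$ and its image $\cA q_*$ are Lipschitz.

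\begin{proof}[Proof of Theorem~\ref{thm:eep}]
We use the notation \eqref{se}, and Lemma~\ref{lem:lin} with $\bar c=c^\infty$.

\emph{Step 1: small entropy.}
We prove the second inequality in \eqref{eep}. It is trivial if $\cH\ge1$ or $\cD\ge\lambda_*\cH$. So let $\cH=\eps^2<1$ and $\cD\le\lambda_*\eps^2$. Below, $\alpha>0$ depends only on $d$ and may decrease from line to line. By \eqref{high} and \eqref{q},
\[
\|q\|_{H^1}+\|s\|_{2p}+\|\nabla\varphi\|_{2p}\le C\eps,\qquad\|c-c^\infty-q\|_1\le C\eps^2 .
\]
Let $q_0$ be $q$ minus its mean, which is $O(\eps^2)$. Note that $H^1\subset L^{2p}$. By \eqref{poisson}, $\nabla\varphi-\nabla\cP(z\cdot q_0)$ is $O(\eps^2)$ in $L^1$ and $O(\eps)$ in $L^{2p}$. By interpolation it is $O(\eps^{1+\alpha})$ in $L^2$. Next, Taylor's formula outside $\Omega_b$ and \eqref{far} inside $\Omega_b$ give
\[
\big|h(c|c^\infty)-\tfrac12q^\top h''(c^\infty)q\big|\le C\big(|q|^{2p}+s^{2p}\big).
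\]
It follows that
\begin{equation}\label{Hlin}
\langle q_0,\cA q_0\rangle=2\cH+O(\eps^{2+\alpha}),\qquad
\langle q_0,\Theta\rangle=2\cH+O(\eps^{2+\alpha}).
\end{equation}

Let $\psi=\frac{\lambda_*}2\cN q_0$. Then $\|\nabla\psi\|_2\le C\eps$. Since $q_0$ is bounded, also $\|\nabla\psi\|_\infty\le C\eps^{2/(d+1)}$. Expanding $|K^{-1/2}(G-S\nabla\psi)|^2\ge0$ gives
\[
\cD\ge-2\langle J,\nabla\psi\rangle-\langle M(c)\nabla\psi,\nabla\psi\rangle .
\]
By \eqref{rem} and \eqref{Hlin},
\[
-\langle J,\nabla\psi\rangle=\tfrac{\lambda_*}2\langle q_0,\Theta\rangle+O(\eps^{2+\alpha})=\lambda_*\cH+O(\eps^{2+\alpha}).
\]
For the other term, $|M(c)-M_\infty|\le C|q|+C(1+u)\mathbf 1_{\Omega_b}$. So \eqref{q}, \eqref{gap} and \eqref{Hlin} give
\[
\langle M(c)\nabla\psi,\nabla\psi\rangle=\tfrac{\lambda_*^2}4\langle q_0,\cN q_0\rangle+O(\eps^{2+\alpha})\le\lambda_*\cH+O(\eps^{2+\alpha}).
\]
Thus $\cD\ge\lambda_*\cH-C\cH^{1+\alpha/2}$, as required.

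\emph{Step 2: large entropy.}
We have $s\le C(1+u)$. So the mass constraint and \eqref{poisson} give $\int_\Omega e^{1/2}dx\le C$. Choose $\vartheta>0$ so small that $\gamma=p(1+2\vartheta)/(2p-1)<1$. By \eqref{far}, H\"older's inequality and \eqref{high},
\[
\cH\le C+C\int_\Omega e^{1+\vartheta}dx\le C+C\|e\|_p^\gamma\le C+C(\cD+\cH)^\gamma .
\]
Hence $\cD\ge C^{-1}\cH^{1+\beta}$ for all large $\cH$, with $\beta=1/\gamma-1$.

\emph{Step 3: intermediate entropy.}
It remains to bound $\cD$ from below when $\cH$ lies in a compact subset of $(0,\infty)$. If there were no positive lower bound, Lemma~\ref{lem:compact} would produce a state $c$ with $\cD(c)=0$ and $\cH(c)>0$. We show that this is impossible.

By \eqref{grad}, $Y_i=(Fc)_i+z_i\phi$ belongs to $W^{1,1}$. The equation $G=0$ reads $2\nabla\sqrt{c_i}=-\sqrt{c_i}\,\nabla Y_i$. So $|\nabla\ln(\sqrt{c_i}+\eps)|\le\frac12|\nabla Y_i|$ for all $\eps>0$. Since $c_i\not\equiv0$, Poincar\'e's inequality shows that $\ln c_i\in W^{1,1}$. Consequently $\mu_i=\ln c_i+Y_i$ is constant. With $\sigma=\rho-\rho^\infty$,
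\[
\big(h'(c)-h'(c^\infty)\big)\cdot(c-c^\infty)+\sigma\varphi=(\mu-\mu^\infty)\cdot(c-c^\infty).
\]
The right-hand side is integrable, with integral zero. The first term is nonnegative, so $(\sigma\varphi)_+$ is integrable. Testing $-\Delta\varphi=\sigma$ with truncations of $\varphi$ then gives $\int\sigma\varphi=\|\nabla\varphi\|_2^2\ge0$. So the first term vanishes and $c=c^\infty$, a contradiction.

The three steps together give the first inequality in \eqref{eep}.
\end{proof}

\subsection{Decay at the linearized rate}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $d\le3$, so that $c(t)$ is admissible for a.e. $t$. By (iv), $\cH(c(t))$ agrees almost everywhere with a nonincreasing function $y\le\cH(c_0)$ such that $y'\le-\cD$ in distributions. Theorem~\ref{thm:eep} gives
\[
y'\le-\lambda y,\qquad y'\le-\lambda y^{1+\beta},\qquad y'\le-(\lambda_*-Cy^\alpha)y .
\]
The second inequality yields $y(t)\le(\lambda\beta t)^{-1/\beta}$, which proves \eqref{decay} for $t\le1$. Together with the first, it bounds $\int_1^Ty^\alpha dt$ independently of $c_0$ and $T$. The third then gives $y(t)\le Cy(1)e^{-\lambda_*t}$ for $t\ge1$, where $y(1)\le C\min\{1,\cH(c_0)\}$. So \eqref{decay} holds for a.e. $t$, and by (iv) for every $t$. If $d\ge4$, we apply this argument to the approximations $c^n$, using \eqref{galen}, and let $n\to\infty$.

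For the lower bound, let $\psi_*=\cA q_*$ and $Y(t)=\langle c(t)-c^\infty,\psi_*\rangle$. The eigenvalue equation gives
\[
\langle M_\infty\nabla\Theta,\nabla\psi_*\rangle=\tfrac{\lambda_*}2\langle q_*,\Theta\rangle .
\]
By \eqref{q}, $\|\Theta-\cA(c-c^\infty)\|_1\le C\cH$, so $\langle q_*,\Theta\rangle=Y+O(\cH)$. Then (iii) and \eqref{rem} give
\[
\big|Y'+\tfrac{\lambda_*}2Y\big|\le C\sqrt{\cH(\cD+\cH)}\qquad\text{for a.e. }t .
\]
By \eqref{decay} and (iv), the integral of $\cD+\cH$ over $(k,k+1)\cap(0,T)$ is at most $C\cH(c_0)e^{-\lambda_*k}$. Multiplying by $e^{\lambda_*t/2}$, integrating and summing over $k$, we obtain
\[
|e^{\lambda_*t/2}Y(t)-Y(0)|\le C\cH(c_0).
\]
For $c_0=c^\infty+\eps q_*$ we have $Y(0)=\eps\langle q_*,\cA q_*\rangle$ and $\cH(c_0)\le C\eps^2$. So $Y(t)\ge C^{-1}\eps e^{-\lambda_*t/2}$ if $\eps$ is small. Finally, $Y^2\le C\|c-c^\infty\|_1^2\le C\cH$ by the Csisz\'ar--Kullback--Pinsker inequality.
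\end{proof}

\subsection{Stability of positive Lipschitz solutions}

The last proof uses the relative entropy method. For related arguments, which also treat small and large concentrations separately, see \cite{Fischer,CJ}.

\begin{proof}[Proof of Theorem~\ref{thm:wsu}]
Constants may now depend on $\bar c$. We have $\partial_t\bar\mu=h''(\bar c)\partial_t\bar c+z\cP(z\cdot\partial_t\bar c)$, and $\bar\mu$ is Lipschitz on $\Omega_T$. After mollification in time, $\bar\mu$ is therefore a legitimate test function in (iii). Moreover,
\[
\frac d{dt}\big(E(\bar c)-\langle\bar\mu,\bar c\rangle\big)=-\langle\partial_t\bar\mu,\bar c\rangle .
\]
Combining these facts with \eqref{rel} and (iv) for $s=0$ gives
\[
\hat\cH(t)\le\hat\cH(0)-\int_0^t\Big(\cD+\langle J,\nabla\bar\mu\rangle+\langle\partial_t\bar\mu,c-\bar c\rangle\Big)d\tau .
\]
By the definitions, $\cD+\langle J,\nabla\bar\mu\rangle=\hat\cD-\langle\hat J,\nabla\bar\mu\rangle$. By the symmetry of $\cP$, by \eqref{q}, and by the equation for $\bar c$ tested with $\Theta\in H^1$,
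\[
\langle\partial_t\bar\mu,c-\bar c\rangle=\langle\partial_t\bar c,\Theta\rangle+O(\hat\cH)=-\langle M(\bar c)\nabla\Theta,\nabla\bar\mu\rangle+O(\hat\cH).
\]
By \eqref{rem}, the integrand is at least
\[
\hat\cD-C\sqrt{\hat\cH(\hat\cD+\hat\cH)}-C\hat\cH\ge-C\hat\cH .
\]
Gronwall's lemma gives $\hat\cH(t)\le e^{Ct}\hat\cH(0)=0$.
\end{proof}

\section{Conclusion}

Steric coercivity is not needed for the global theory of the PNP system with drag. The dissipation controls the divergence of the total stress, and this alone gives enough integrability to prevent concentration of the energy. Existence, a uniform entropy-entropy production inequality and decay at the optimal rate then follow throughout the parabolic range.

Three questions are not settled here. We do not know whether weak solutions are unique or regular for large data. Outside the hypotheses of Theorem~\ref{thm:id}, we construct solutions satisfying the energy inequality (iv), but do not prove equality. For $d\ge4$, our decay theorem covers the constructed solutions only.

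\end{document}
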